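\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\MTC}{\mathit{MTC}}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The higher symmetric topological complexity of rational spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many extra local rules are needed to span $m$ points of a space by a multipath if the rules must commute with permutations of the points? We prove that for a simply connected finite complex none are needed after rationalization, or even after inverting finitely many primes. The symmetric, monoidal and ordinary topological complexities then all equal the module topological complexity, a linear invariant of the minimal model. This proves the Iwase--Sakai conjecture rationally, extends Hess's theorem from Lusternik--Schnirelmann category to topological complexity, and shows that rational topological complexity is additive on products. The main tool is a trace argument which makes every module retraction compatible with all partial diagonals.
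\end{abstract}

\maketitle

\section{Introduction}

We first fix the invariants to be compared. Let $m\ge2$, and let $J_m$ be the wedge of $m$ segments $[0,1]$ at $0$. A map $J_m\to X$ is a \emph{multipath}. Evaluation at the free ends is a $\Sigma_m$-equivariant fibration
$$
e_m:X^{J_m}\to X^m .
$$
We write $\Delta\subset X^m$ for the thin diagonal.

\begin{defn}
The \emph{topological complexity} $TC_m(X)$ is the least $k$ such that $X^m$ is covered by $k+1$ open sets, each carrying a section of $e_m$. The \emph{symmetric} version $TC_m^\Sigma(X)$ requires invariant sets and equivariant sections. The \emph{monoidal} version $TC^M_m(X)$ requires each set to contain $\Delta$ and each section to give constant multipaths on $\Delta$.
\end{defn}

These notions are due to M.~Farber~\cite{far} and Yu.~Rudyak~\cite{ru}, to I.~Basabe, J.~Gonz\'alez, Yu.~Rudyak and D.~Tamaki~\cite{bgrt}, and (for $m=2$) to N.~Iwase and M.~Sakai~\cite{is}, respectively.

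Symmetry can have a cost. R.~Karasev and P.~Landweber~\cite{kl} showed for many $m$ and $n$ that $S^n$ admits no equivariant section of $e_m$ even over the tuples of distinct points. M.~Grant~\cite{gr} proved that $TC_2^\Sigma(S^n)=2$ for odd $n$, although $TC_2(S^n)=1$; see also D.~Davis~\cite{da} for the circle and Gonz\'alez~\cite{go} for projective spaces. The obstructions in~\cite{kl} are found one prime at a time, and those in~\cite{gr} live in mod $2$ cohomology. This suggests:

\begin{ques}\label{q}
Is the difference between $TC^\Sigma_m$ and $TC_m$ always a torsion phenomenon?
\end{ques}

Averaging over $\Sigma_m$ does not settle this. The sections do not form a linear space, and the action on $X^m$ is not free. We shall pass through the following linear invariant~\cite{fgkv,jmp,cv}. Throughout, $X$ is a simply connected finite complex, $X_0$ is its rationalization, and $B=(\Lambda V,d)$ is its minimal Sullivan model. The derived category of differential modules over $C$ is denoted by $D(C)$.

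\begin{defn}
Let $K$ be the kernel of the multiplication $B^{\otimes m}\to B$. The \emph{module topological complexity} $\MTC_m(X)$ is the least $k$ such that $B^{\otimes m}\to B^{\otimes m}/K^{k+1}$ has a retraction in $D(B^{\otimes m})$. Equivalently, the inclusion $K^{k+1}\to B^{\otimes m}$ is zero in $D(B^{\otimes m})$.
\end{defn}

Spaces, including localizations, are modelled by countable simplicial complexes or realizations of countable simplicial sets. Our results are as follows.

\begin{thm}\label{main}
For every simply connected finite complex $X$ and every $m\ge2$,
$$
TC_m^\Sigma(X_0)=TC_m^M(X_0)=TC_m(X_0)=\MTC_m(X).
$$
The minimum is attained by sections which are at once equivariant and constant on $\Delta$.
\end{thm}

\begin{thm}\label{primes}
For such $X$ and $m$ there is an integer $N\ge1$ with the following property. If $P$ is any set of primes not dividing $N$, then Theorem~\ref{main} holds with the localization $X_P$ in place of $X_0$.
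\end{thm}

\begin{rem}
The Iwase--Sakai conjecture asserts that $TC_2^M=TC_2$. A.~Dranishnikov~\cite{dr} proved it for $s$-connected complexes with $(s+1)(TC_2+1)>\dim+1$, and a weak form appears in~\cite{cgv}. Our theorems prove it, with no restriction on dimension, rationally and away from finitely many primes.
\end{rem}

\begin{rem}
K.~Hess~\cite{he} proved that rational category equals its module version. For topological complexity, J.~Carrasquel-Vera~\cite{cv} showed that $TC_m(X_0)$ is given by the definition of $\MTC_m$ with a retraction of \emph{algebras}, confirming a conjecture of B.~Jessup, A.~Murillo and P.-E.~Parent~\cite{jmp}. To our knowledge the equality $TC_m(X_0)=\MTC_m(X)$ has remained open, even for $m=2$; see the survey~\cite{cvs}.
\end{rem}

Linear arguments now apply to all three invariants. For category, the next statement is due to Y.~F\'elix, S.~Halperin and J.-M.~Lemaire~\cite{fhl}. Module versions for topological complexity are treated in~\cite{jmp,ckv,cvs}.

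\begin{cor}\label{cor}
Let $X$ and $X'$ be simply connected finite complexes.
\begin{enumerate}
\item $TC_m(X_0\times X_0')=TC_m(X_0)+TC_m(X_0')$.
\item If $X$ is a closed manifold, then $TC_m(X_0)$ is the largest $a$ such that $K^a$ contains a cocycle representing the fundamental class of $X^m$.
\end{enumerate}
The same holds for $TC_m^\Sigma$ and $TC_m^M$.
\end{cor}

\begin{proof}
Put $C=B^{\otimes m}$ and let $C^\vee$ be its linear dual. Since $C$ has finite type, morphisms $L\to C$ in $D(C)$ correspond to linear functionals on $H^0(L\Lo_CC^\vee)$. So $\MTC_m(X)\ge a$ exactly when the functional of $K^a\to C$ is nonzero.

If this holds for $(X,a)$ and $(X',b)$, the K\"unneth formula shows that the functional of $K^a\otimes K'^b\to C\otimes C'$ is nonzero. This map factors through the $(a+b)$-th power of the ideal belonging to $X\times X'$. Thus $\MTC_m$ is superadditive, while $TC_m$ is subadditive by~\cite{bgrt}. Theorem~\ref{main} gives (1). For a closed manifold $C^\vee$ is a shift of $C$ in $D(C)$, and the functional is evaluation on the fundamental cycle. This gives (2).
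\end{proof}

Section~\ref{red} turns Question~\ref{q} into a retraction problem for a diagram of algebras indexed by partitions. Section~\ref{lev} collects what we need about bar constructions. In Section~\ref{tr} we extend a module retraction over the whole diagram, and in Section~\ref{alg} we make it multiplicative and equivariant. The theorems are proved in Sections~\ref{pf1} and~\ref{pf2}, and Section~\ref{last} comments on the integral case.

\section{Reduction of Question~\ref{q}}\label{red}

Put $G=\Sigma_m$ and fix $k\ge0$. For a complex $Z$ let $Y=Z^m$ and
$$
T=\{(y_0,\dots,y_k)\in Y^{k+1}: y_i\in\Delta\text{ for some }i\}.
$$
Say that $Z$ has \emph{property $(W_k)$} if the diagonal map $Y\to Y^{k+1}$ is $G$-homotopic to a map into $T$. This depends only on the homotopy type of $Z$.

\begin{lem}\label{wedge}
If $Z$ has property $(W_k)$, then $Y$ is covered by $k+1$ invariant open neighborhoods of $\Delta$, each carrying an equivariant section of $e_m$ which is constant on $\Delta$.
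\end{lem}

\begin{proof}
The homotopy keeps $\Delta=Y^G$ inside $\Delta^{k+1}\subset T$. By the equivariant homotopy extension property we may therefore make it stationary on $\Delta$. Let $(f_0,\dots,f_k)$ be its final map. Choose an invariant open neighborhood $O$ of $\Delta$ which deforms into $\Delta$ equivariantly and rel $\Delta$. The sets $f_i^{-1}(O)$ cover $Y$, and each deforms into $\Delta$ equivariantly and rel $\Delta$. The $m$ coordinates of such a deformation, read backwards, are the legs of the required multipath.
\end{proof}

Let $\Pi$ be the lattice of partitions of $\{1,\dots,m\}$, where $\sigma\le\pi$ means that $\sigma$ refines $\pi$. Let $A_\pi$ be the tensor product of copies of $B$ indexed by the blocks of $\pi$. Multiplication gives maps $A_\sigma\to A_\pi$ for $\sigma\le\pi$. From now on $A$ denotes this diagram, $K_\pi=\ker(A_\pi\to B)$, and
$$
Q=A/K^{k+1},\qquad \bar Q=A/K^k .
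$$

All algebras are commutative differential graded over $\Q$, and \cite{fht} is our reference for Sullivan models. Algebras and modules will usually be diagrams. Quasi-isomorphisms and tensor products are taken at each partition, and we use the projective model structures. So a cofibrant \emph{cell module}, or a \emph{Sullivan extension}, is built by attaching generators, each born at some $\sigma$ and present at all $\pi\ge\sigma$. A product of generators is born at the join of their partitions. Hence $R/A$ is a cell module whenever $R$ is a Sullivan extension of $A$.

A diagram $L$ is \emph{equivariant} if it comes with compatible isomorphisms $g:L_\pi\to L_{g\pi}$ for $g\in G$. The diagrams $A$ and $Q$ are equivariant.

\begin{lem}\label{model}
Let $C\to C'$ be a surjection of equivariant diagrams of algebras of finite type, with $C^0=\Q$ and $C^1=0$. Suppose its kernel lies in degrees $\ge m+2$. Then it factors as an equivariant Sullivan extension followed by a quasi-isomorphism. The new generators form a space of finite type in degrees $\ge2$, on which $G$ acts linearly.
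\end{lem}

\begin{proof}
Treat the orbits of partitions in order of decreasing number of blocks. At $\pi$, the generators already born give an algebra $L$ mapping onto $C'_\pi$. Take a minimal model of $L\to C'_\pi$, averaging all splittings over the stabilizer of $\pi$, and transport it over the orbit. If the kernel of $L\to C'_\pi$ starts in degree $n$, the new generators have degree at least $n-1$. So the lowest degree drops by at most one at each of the $m$ stages.
\end{proof}

\begin{lem}\label{realize}
Let $k\ge m-1$. If $A\to Q$ has a retraction in the homotopy category of equivariant diagrams of $A$-algebras, then $X_0$ has property $(W_k)$.
\end{lem}

\begin{proof}
Take $X_0$ to be the Sullivan realization $\langle B\rangle$. Then $Y_\pi=\langle A_\pi\rangle$ is the fixed set in $Y=X_0^m$ of the Young subgroup $\Sigma_\pi$. Put $T_\pi=T\cap Y_\pi^{k+1}$. It is a simply connected rational space of finite type, by the van Kampen and Mayer--Vietoris theorems. By the relative K\"unneth formula, the natural map from
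$$
\mathcal T_\pi=A_\pi^{\otimes(k+1)}/K_\pi^{\otimes(k+1)}
$$
to polynomial forms on $T_\pi$ is a quasi-isomorphism.

Since $2k+2\ge m+2$, Lemma~\ref{model} gives a model $A^{\otimes(k+1)}\to U\to\mathcal T$. We obtain weak equivalences $T_\pi\to\langle U_\pi\rangle$ over $Y_\pi^{k+1}$. Multiplication $A^{\otimes(k+1)}\to A$ induces $\mathcal T\to Q$. By the hypothesis and the cofibrancy of $U$, it therefore extends to an equivariant map $U\to A$. This gives maps $Y_\pi\to\langle U_\pi\rangle$ lifting the diagonal.

The group $\Sigma_\pi$ acts trivially on $Y_\pi$ and $T_\pi$, so both spaces map into the fixed set $F_\pi=\langle U_\pi\rangle^{\Sigma_\pi}$. This is the realization of the Sullivan algebra on the coinvariants of the generators of $U_\pi$. The cohomology of the complex of generators is dual to $\pi_*(T_\pi)$, so $\Sigma_\pi$ acts trivially on it. Hence $F_\pi\to\langle U_\pi\rangle$ is a weak equivalence, and so is $T_\pi\to F_\pi$.

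Now $Y_\bullet\to F_\bullet\leftarrow T_\bullet$ are maps of diagrams on the orbit category of Young subgroups. All isotropy groups of $Y$ are Young subgroups, so $Y_\bullet$ is a free cell diagram. By the Whitehead theorem for diagrams~\cite[Section~3]{dl}, the first map lifts up to homotopy through the second. Evaluating at the trivial subgroup and projecting the homotopy to $Y^{k+1}$ gives $(W_k)$.
\end{proof}

\section{Levels in bar constructions}\label{lev}

Regard $B$ as the factor of $A_\pi$ indexed by the block $b_1$ containing $1$. Write $v_b$ for the copy of $v\in V$ in the factor $b$. Then
$$
A=B\otimes\Lambda W,\qquad K=B\otimes\Lambda^{\ge1}W,
$$
where $W_\pi$ is spanned by the differences $v_b-v_{b_1}$. This description is natural in $\pi$. It is not equivariant, and it need not be until Section~\ref{alg}.

Call word length in $W$ the \emph{weight}. As $K$ is a differential ideal, $d=d_0+d_+$, where $d_0$ preserves weight and $d_+$ raises it. For the subquotients $L_1,L_2$ of $A$ occurring below, $L_1\Lo_AL_2$ is computed by
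$$
\Br(L_1,L_2)=\bigoplus_{t\ge0}L_1\otimes_B(sK)^{\otimes_Bt}\otimes_BL_2 .
$$
Its differential is $\partial+d_0+d_+$, where the bar differential $\partial$ preserves the total weight $w$ and lowers $t$ by one. Define the \emph{level} to be $w-t$. Then $\partial$ raises the level by one, $d_0$ preserves it, and $d_+$ raises it. If $L_1$ and $L_2$ are algebras, the shuffle product makes $\Br(L_1,L_2)$ an algebra, in which levels add.

The weight $w$ part of such a complex has the form
$$
\bigl(\mathcal N(w)\otimes(B\otimes W)^{\otimes_Bw}\bigr)_{\Sigma_w},
$$
where $\mathcal N(w)$ is a finite complex of $\Q\Sigma_w$-modules, graded by $t$ and independent of $\pi$. The differential of $\mathcal N(w)$ induces $\partial$, and that of the $B$-module $(B\otimes W,d_0)$ induces $d_0$. Call a subspace \emph{polynomial} if it comes from graded submodules of the $\mathcal N(w)$. Polynomial subspaces are stable under $B$, $d_0$ and the maps of the diagram. By Maschke's theorem they have polynomial complements.

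We also allow a natural splitting $W=W'\oplus W''$ with $B\otimes W'$ and $B\otimes W''$ both stable under $d_0$. In that case $\Sigma_w$ is replaced by the groups $\Sigma_{w'}\times\Sigma_{w''}$.

A map of polynomial subcomplexes which is an isomorphism on $\partial$-homology is a quasi-isomorphism. To see this, filter by degree plus $t$. The filtration is finite in each degree because $sK$ lies in positive degrees.

\begin{lem}\label{cut}
Let $L$ be a polynomial submodule of a bar construction, and let $H'$ be a polynomial subspace of the level $p$ part of $H(L,\partial)$. There is a differential submodule $L\langle p,H'\rangle$ which contains all levels $>p$ of $L$, lies in levels $\ge p$, and has $\partial$-homology $H'\oplus H^{>p}(L,\partial)$.
\end{lem}

\begin{proof}
In level $p$ choose a polynomial space of cycles mapping isomorphically onto $H'$, and a polynomial complement to the space of all cycles. Add all higher levels of $L$. The result is stable under $B$ and $d_0$. It is stable under $\partial$, $d_+$ and multiplication by $W$ because these raise the level. Its $\partial$-homology is as stated.
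\end{proof}

We compute $\partial$-homology by Koszul complexes. Put $S=\Lambda W$, and let $S^j$ denote weight $j$. The complex $S\otimes\Lambda(sW'')$ resolves $\Lambda W'$, and its level is the word length in $S$. Truncating it gives:
\begin{enumerate}
\item[(a)] For $t\ge1$, the group $\Tor^S_t(S/S^{>k},\Lambda W')$ lies in level $k$, and the natural map to it from $\Tor_t^S(S^k,\Lambda W')=S^k\otimes\Lambda^t(sW'')$ is onto.
\item[(b)] For $j\ge1$, the group $\Tor^S_*(S^{\ge j},\Q)$ lies in level $j$.
\end{enumerate}

The next lemma is known~\cite{fgkv,cv}; the proof is included because it is short.

\begin{lem}\label{lower}
If $Z$ is simply connected with minimal model $B$, then $\MTC_m(X)\le TC_m(Z)$.
\end{lem}

\begin{proof}
Work at the discrete partition. By (b), the submodule $\Br(K^j,B)\langle j,0\rangle$ is acyclic. It contains the image of $K^{j+1}$. So $K^{j+1}\to K^j\Lo_AB$ is zero, and $K^{j+1}\to K^j$ lifts to $K^j\Lo_AK$. By induction, $K^{k+1}\to A$ factors through the $(k+1)$-fold derived tensor power of $K\to A$.

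By the Mayer--Vietoris and Eilenberg--Moore theorems, that tensor power is the fiber of the map from $A$ to the cochains of the $(k+1)$-fold fiberwise join of $e_m$. If $TC_m(Z)\le k$, the join has a section, so the map from the fiber to $A$ is zero.
\end{proof}

The following is a parametrized form of the Golod property of $S\to S/S^{>k}$; compare~\cite{le}.

\begin{lem}\label{square}
Let $k\ge1$, let $R\to Q$ be a Sullivan model of $A\to Q$, and let $J$ be the kernel of $R\otimes_A\bar Q\to\bar Q$. Then $J\to J/J^2$ has a left inverse in $D(\bar Q)$.
\end{lem}

\begin{proof}
The maps $R\otimes_A\bar Q\leftarrow\Br(R,\bar Q)\to\Br(Q,\bar Q)$ are quasi-isomorphisms of augmented $\bar Q$-algebras. Let $L$ be the augmentation ideal of the last one. Its $\partial$-homology is $B\otimes\Tor^S_{\ge1}(S/S^{>k},S/S^{\ge k})$. Filtering the second argument by weight and using (a) with $W'=0$, we see that this lies in levels $k,\dots,2k-1$.

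Put $L'=L\langle k,H^k(L,\partial)\rangle$ and $L''=L\langle2k-1,0\rangle$. If $k=1$, use the same complement to the cycles for both, so that always $L''\subset L'$. Then $L'\to L$ is a quasi-isomorphism and $L''$ is acyclic. Moreover $L'\cdot L'$ lies in levels $\ge2k$, hence in $L''$.

Thus $R\otimes_A\bar Q$ is weakly equivalent, as an augmented $\bar Q$-algebra, to $\bar Q\oplus L'/L''$ with $(L'/L'')^2=0$. Being cofibrant, it maps to this algebra by a quasi-isomorphism. The resulting quasi-isomorphism $J\to L'/L''$ factors through $J/J^2$.
\end{proof}

\section{Restriction to partial diagonals}\label{tr}

Let $\Pi_j\subset\Pi$ consist of the partitions in which $j+1,\dots,m$ are singletons. Thus $\Pi_1$ contains only the discrete partition, and $\Pi_m=\Pi$.

Fix $2\le j\le m$ and put $\Pi'=\Pi_j\setminus\Pi_{j-1}$. For $\pi\in\Pi'$, let $\pi^-\in\Pi_{j-1}$ be obtained by splitting $j$ off its block. Write $A',Q'$ for the restrictions of $A,Q$ to $\Pi'$. Write $\hat A,\hat K,\hat Q$ for the diagrams on $\Pi'$ whose values at $\pi$ are those of $A,K,Q$ at $\pi^-$. Then
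$$
\hat A=A'\otimes B .
$$
The multiplication $\mu:\hat A\to A'$ is the identity on $A'$. On $B$ it is the inclusion $\iota:B\to A'$ of the factor whose block contains $j$.

The next lemma is where the finiteness of $X$ enters. It is an algebraic counterpart of the fact that the Reidemeister trace of an identity map is supported on constant loops.

\begin{lem}\label{trace}
Let $M$ be an $A'$-module, viewed as an $\hat A$-module through $\mu$, and let $u:M\to\hat A$ be a morphism in $D(\hat A)$. Then
$$
u\otimes1:M\Lo_{\hat A}A'\to A'
$$
vanishes, in $D(A')$, on the fiber of the multiplication $M\Lo_{\hat A}A'\to M$.
\end{lem}

\begin{proof}
Let $E=\Hom_\Q(B,B)$. It is a $B\otimes B$-module, with the first factor acting on the target and the second on the source. The map $\nu:B\to E$ sending $b$ to multiplication by $b$ is $B\otimes B$-linear. Evaluation at $1$ is a left inverse of $\nu$, linear over the first factor.

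Since $H^*(B)$ is finite-dimensional, $B\otimes B^\vee\to E$ is a quasi-isomorphism. Hence $B\Lo_{B\otimes B}E\simeq B^\vee$, and $\nu$ induces a morphism
$$
\phi:B\Lo_{B\otimes B}B\to B^\vee
$$
in $D(B)$. Let $F$ be the fiber of the multiplication $B\Lo_{B\otimes B}B\to B$. In the normalized Hochschild complex, $F=\bigoplus_{t\ge1}B\otimes(sB^{>0})^{\otimes t}$, which lies in positive degrees. As $\Hom_{D(B)}(F,B^\vee)=H^0(F)^\vee=0$, the morphism $\phi$ vanishes on $F$.

Extend scalars along $\iota\otimes1:B\otimes B\to\hat A$. We get an $\hat A$-linear map $\nu':A'\to E'=A'\otimes_BE$ with an $A'$-linear left inverse. So in $D(A')$ the morphism $u\otimes1$ is the composite
$$
M\Lo_{\hat A}A'\xrightarrow{1\otimes\nu'}M\Lo_{\hat A}E'\xrightarrow{u\otimes1}E'\longrightarrow A' .
$$
Both factors of $B\otimes B$ act on $M$ through $\iota$. Therefore the first arrow is $M\Lo_B\phi$, and the fiber in the statement is $M\Lo_BF$. The lemma follows.
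\end{proof}

\begin{lem}\label{descent}
For every morphism $\eta:\hat Q\to\hat A$ in $D(\hat A)$, the morphism $\eta\otimes1:\hat Q\Lo_{\hat A}A'\to A'$ factors in $D(A')$ through the natural map $\hat Q\Lo_{\hat A}A'\to Q'$.
\end{lem}

\begin{proof}
Write $\hat A=B\otimes\Lambda(W'\oplus W'')$. Here $A'=B\otimes\Lambda W'$, and $W''$ is spanned by the elements $1\otimes v-\iota(v)\otimes1$, which generate $\ker\mu$. Both $W'$ and $W''$ generate differential ideals, so Section~\ref{lev} applies to this splitting.

The submodule $M=\hat K^k/\hat K^{k+1}$ of $\hat Q$ is killed by $\ker\mu$, so it is an $A'$-module. With bar constructions taken over $\hat A$, put
$$
F_M=\ker\bigl(\Br(M,A')\to M\bigr),\qquad F_Q=\ker\bigl(\Br(\hat Q,A')\to Q'\bigr).
$$
By Lemma~\ref{trace}, applied to the restriction of $\eta$ to $M$, the morphism $\eta\otimes1$ vanishes on $F_M$.

By (a), the $\partial$-homologies of $F_M$ and $F_Q$ lie in level $k$, and the first maps onto the second. Let $H'$ be a polynomial complement to the kernel of this surjection. Then $F_M\langle k,H'\rangle\to F_Q$ is a quasi-isomorphism of $A'$-modules. Hence $\eta\otimes1$ vanishes on $F_Q$, as required.
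\end{proof}

\begin{lem}\label{all}
If $\MTC_m(X)\le k$, then the map of diagrams $A\to Q$ has a retraction in $D(A)$.
\end{lem}

\begin{proof}
Let $L\to Q$ be a cell resolution over $\Pi$. The hypothesis provides a chain map $\eta:L\to A$ over $\Pi_1$ which sends the class of $1$ to $1$. We extend it over $\Pi_j$ by induction on $j$.

Suppose $\eta$ is defined over $\Pi_{j-1}$. For $\sigma\in\Pi_{j-1}$ and $\pi\in\Pi'$, we have $\sigma\le\pi$ exactly when $\sigma\le\pi^-$. So the cells born in $\Pi_{j-1}$ span the submodule
$$
L^-_\pi=L_{\pi^-}\otimes_{A_{\pi^-}}A_\pi
$$
of $L|_{\Pi'}$. This submodule represents $\hat Q\Lo_{\hat A}A'$, and its inclusion represents the natural map to $Q'$.

Extending $\eta$ over $\Pi_j$ means extending $\eta\otimes1:L^-\to A'$ to $L|_{\Pi'}$. The quotient $C=L|_{\Pi'}/L^-$ is a cell module. So the only obstruction is the composite $C[-1]\to L^-\to A'$ in $D(A')$, which is zero by Lemma~\ref{descent}.

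We obtain a morphism $Q\to A$ in $D(A)$. The module $A$ is free on one generator born at the discrete partition. Hence $A\to Q\to A$ is the identity, since it is so there.
\end{proof}

\section{From modules to algebras}\label{alg}

The idea of correcting a module retraction by a word length estimate comes from Hess's theorem~\cite{he}; see also~\cite[Section~29]{fht}. Here the estimate is Lemma~\ref{square}. It applies because a retraction of the whole diagram is automatically standard on the thin diagonal.

\begin{lem}\label{mult}
Let $k\ge m-1$. If $A\to Q$ has a retraction in $D(A)$, then it has a retraction in the homotopy category of equivariant diagrams of $A$-algebras.
\end{lem}

\begin{proof}
Let $\varphi:R\to Q$ be the equivariant model of $A\to Q$ given by Lemma~\ref{model}. It is surjective, and each $R_\pi$ has finite type. By hypothesis there is an $A$-linear chain map $\sigma:R/A\to R$ whose composite with $R\to R/A$ is homotopic to the identity.

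Put $I=K/K^{k+1}$. Then $Q/I$ is the constant diagram $B$. A map into it is determined by its value at the partition with one block. At that partition $Q=A=B$, so $R/A$ is an acyclic semifree module there. Hence $\varphi\sigma$ is homotopic to a map $f:R/A\to I$.

The ideal $K^k$ annihilates $I$. So $f$ is the same as a $\bar Q$-linear map
$$
J\cong(R/A)\otimes_A\bar Q\longrightarrow I,
$$
with $J$ as in Lemma~\ref{square}. Both $J$ and $J/J^2$ are cell modules. By that lemma, we may change $f$ by a homotopy so that it vanishes on $J^2$. Then $R\to R/A\to I\subset Q$ is a derivation along $\varphi$ which vanishes on $A$.

The module of K\"ahler differentials $\Omega_{R/A}$ is a cell $R$-module, and $\varphi$ is a surjective quasi-isomorphism. Hence this derivation lifts to a derivation $\theta:R\to R$ of degree zero which commutes with $d$ and vanishes on $A$. As a module map $R/A\to R$, it is homotopic to $\sigma$. So $\theta$ induces the identity on $H^*(R_\pi/A_\pi)$ for every $\pi$. All these properties are preserved by conjugation by $G$ and by averaging. We may therefore assume that $\theta$ is equivariant.

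For an integer $n\ge0$, let $R^{(n)}$ be the generalized eigenspace of $\theta$ with eigenvalue $n$, and put $R^\ast=\bigoplus_{n\ge0}R^{(n)}$. These are equivariant subdiagrams of complexes. The Leibniz rule gives $R^{(n)}R^{(n')}\subset R^{(n+n')}$. So $R^\ast$ is an $A$-algebra, and the projection $R^\ast\to R^{(0)}$ is a map of $A$-algebras.

Since $R$ has finite type, taking generalized eigenspaces commutes with cohomology. The operator $\theta$ is zero on $A$ and is the identity on $H^*(R/A)$. It follows that $R^\ast\to R$ and $A\to R^{(0)}$ are quasi-isomorphisms. The required retraction is
$$
Q\xleftarrow{\ \simeq\ }R^\ast\longrightarrow R^{(0)}\xleftarrow{\ \simeq\ }A .\qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pf1}

Put $k=\MTC_m(X)$, which is finite by Lemma~\ref{lower} applied to $X$. We claim that $X_0$ has property $(W_k)$. This is clear if $X_0$ is contractible.

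Otherwise choose a nonzero class $x\in H^*(X;\Q)$ of positive degree, and let $x_i$ be its pullback from the $i$-th factor of $X^m$. The product $\prod_{i=2}^m(x_i-x_1)$ is nonzero and is represented in $K^{m-1}$. So $k\ge m-1$. Lemmas~\ref{all}, \ref{mult} and~\ref{realize}, in this order, prove the claim.

By Lemma~\ref{wedge}, there is a cover of $X_0^m$ by $k+1$ open sets with sections that are both equivariant and constant on $\Delta$. Thus $TC^\Sigma_m(X_0)$ and $TC^M_m(X_0)$ are at most $k$. Both are at least $TC_m(X_0)$, which is at least $k$ by Lemma~\ref{lower}. \qed

\section{Proof of Theorem~\ref{primes}}\label{pf2}

Keep $k=\MTC_m(X)$, and write $T(Z)$ for the space $T$ formed from $Z$. Realize $X_0$ as an increasing union of complexes
$$
X\subset X[1/2!]\subset X[1/3!]\subset\cdots .
$$
Restrict the homotopy given by $(W_k)$ to the compact space $X^m$. It takes place in the powers of some $X[1/N]$ and ends in $T(X[1/N])$.

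Let $P$ consist of primes not dividing $N$, and compose with $X[1/N]\to X_P$. We obtain a $G$-map $X^m\to T(X_P)$ which is $G$-homotopic, in $(X_P^m)^{k+1}$, to the restriction of the diagonal map.

All fixed sets of $T(X_P)$ and of $(X_P^m)^{k+1}$ are simply connected and $P$-local. On every fixed set, $X^m\to X_P^m$ is a $P$-local homology equivalence of simply connected spaces. Its relative Bredon chain complex is therefore, after localization, an acyclic complex of projectives which is bounded below. So its Bredon cohomology vanishes for all $P$-local coefficient systems. By equivariant obstruction theory~\cite{br}, the map and the homotopy extend over $X_P^m$.

Thus $X_P$ has property $(W_k)$, and Lemmas~\ref{wedge} and~\ref{lower} finish the proof. \qed

\section{Remarks about the integral case}\label{last}

Some primes must be inverted in general, as the odd spheres show~\cite{gr}. Our proof introduces denominators in the use of Sullivan models, in Maschke's theorem, in averaging over $\Sigma_m$, and in separating the eigenvalues of $\theta$. It gives no explicit value of $N$. It also leaves the integral Iwase--Sakai conjecture open, although a simply connected finite counterexample would cease to be one after finitely many primes are inverted.

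In Theorem~\ref{main}, the proof uses only that $X$ is simply connected with finite-dimensional rational cohomology. We do not know whether finite type would suffice, since Lemma~\ref{trace} relies on the equivalence $B\otimes B^\vee\simeq\Hom_\Q(B,B)$.

\end{document}
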